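# Boundary regularity under a measure condition and a priori estimates for fractional equations on Lipschitz domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the equation $(-\Delta)^su=g$ near the boundary of an open set $\Omega$ outside which $u$ vanishes locally. For $C^{1,1}$ domains, Guo, Li and Ouyang bounded the boundary $C^s$ norm of a nonnegative solution by local quantities, and deduced a priori estimates for subcritical equations. We first prove their regularity estimate with no smoothness of $\partial\Omega$. It suffices that $\Omega$ fill at most half of each small sphere centered on the boundary, up to a Dini error. This is strictly weaker than the exterior $C^{1,\mathrm{Dini}}$ condition, and it is necessary for epigraphs of concave Lipschitz functions. We then prove the a priori estimate on all uniformly Lipschitz domains, bounded or not, in the whole subcritical range. The main step is a Liouville theorem on arbitrary Lipschitz epigraphs.

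## 1. Introduction

Let $n\ge2$ and $0<s<1$, and let $\Omega\subset\mathbb R^n$ be open. This paper concerns the boundary behavior of solutions to

$$(-\Delta)^su=g\ \text{ in }\Omega\cap B_4,\qquad u=0\ \text{ in }B_4\setminus\Omega, \tag{1.1}$$

and uniform bounds for nonnegative solutions to

$$(-\Delta)^su=f(x,u)\ \text{ in }\Omega,\qquad u=0\ \text{ in }\Omega^c. \tag{1.2}$$

The operator and its natural weighted space $\mathcal L_{2s}$ are given by

$$(-\Delta)^su(x)=C_{n,s}\,P.V.\!\int_{\mathbb R^n}\frac{u(x)-u(y)}{|x-y|^{n+2s}}\,dy,\qquad \|u\|_{\mathcal L_{2s}}=\int_{\mathbb R^n}\frac{|u(y)|}{1+|y|^{n+2s}}\,dy .$$

A solution belongs to $\mathcal L_{2s}$, satisfies the equation in distributions, and is continuous where the problem is posed, that is, in $B_4$ for (1.1) and in $\mathbb R^n$ for (1.2). On Lipschitz domains, continuity across the boundary already follows from local boundedness (Remark 4.1).

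Ros-Oton and Serra [24] proved the optimal $C^s$ regularity on Lipschitz domains with an exterior ball condition. Grube [18] reduced the hypothesis to an exterior $C^{1,\mathrm{Dini}}$ condition, also for more general stable operators. Grube and Ros-Oton [19] treated general operators of order $2s$ under a Dini-type condition, and Cho and Song [10] studied the optimality of Dini assumptions. For rougher sets, Kim, Lee and Weidner [22] obtained capacitary decay estimates. Their exponent contains an unspecified constant, so these estimates do not give $C^s$ regularity.

In a blow-up argument on an unbounded domain, only local bounds on the solution are available. For this reason Guo, Li and Ouyang [20] proved that, if $\partial\Omega$ is $C^{1,1}$ and contains $0$, nonnegative solutions of (1.1) satisfy

$$\|u\|_{C^s(\Omega\cap B_{1/2})}\le C\big(\|u\|_{L^\infty(\Omega\cap B_4)}+\|g\|_{L^\infty(\Omega\cap B_4)}\big).$$

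All the $C^s$ results above require a $C^1$ surface touching $\Omega$ from outside at every boundary point. Our first theorem uses only the proportion

$$\theta_z(\rho)=\frac{\mathcal H^{n-1}(\Omega\cap\partial B_\rho(z))}{\mathcal H^{n-1}(\partial B_\rho(z))}.$$

**Theorem 1.1.** *Let $\Omega$ be any open set such that*

$$M:=\sup_{z\in\partial\Omega\cap B_1}\int_0^1\Big(\theta_z(\rho)-\frac12\Big)_+\frac{d\rho}{\rho}<\infty, \tag{1.3}$$

*and let $B_\kappa(x_0)\subset\Omega\cap B_4$. If $g$ is bounded, every nonnegative solution of (1.1) satisfies*

$$\|u\|_{C^s(B_{1/2})}\le C\big(u(x_0)+\|g\|_{L^\infty(\Omega\cap B_4)}\big),\qquad C=C(n,s,M,\kappa).$$

*For solutions of arbitrary sign, the estimate holds with $\|u\|_{\mathcal L_{2s}}$ in place of $u(x_0)$ and with $C=C(n,s,M)$.*

An exterior $C^{1,\mathrm{Dini}}$ condition with modulus $\omega$ gives $\theta_z(\rho)\le\frac12+C\omega(\rho)$, and hence (1.3). The converse fails. The domain

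$$\{x_n>x_1\sin\log|x'|\},\qquad x=(x',x_n), \tag{1.4}$$

satisfies (1.3), although no $C^1$ surface touches it from outside at the origin. On the other hand, (1.3) is necessary when $\Omega$ is the epigraph of a concave Lipschitz function. Both facts are proved in Section 2.3.

Theorem 1.1 comes from a decay estimate that holds in every open set. To state it, let $S_+=\{(x,y)\in\mathbb R^{n+1}:|x|^2+y^2=1,\ y>0\}$ and $d\sigma=y^{1-2s}d\mathcal H^n$. For $0\le\theta\le1$, define $\gamma(\theta)\ge0$ by

$$\gamma(\theta)\big(\gamma(\theta)+n-2s\big)=\Lambda(\theta):=\inf_V\frac{\int_{S_+}|\nabla_SV|^2d\sigma}{\int_{S_+}V^2d\sigma}. \tag{1.5}$$

The infimum is over nonzero functions $V\ge0$, continuous on $\overline{S_+}$ and locally Lipschitz in $S_+$, that are positive on at most a proportion $\theta$ of the equator $\{y=0\}$.

**Theorem 1.2.** *Let $\Omega$ be any open set and let $u$ solve (1.1) with $g$ bounded. For $z\in B_1$ and $0<r\le1$,*

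$$\sup_{B_r(z)}|u|\le C(n,s)\big(\|u\|_{\mathcal L_{2s}}+\|g\|_{L^\infty(\Omega\cap B_4)}\big)\exp\Big(-\int_r^1\gamma(\theta_z(\rho))\frac{d\rho}\rho\Big).$$

The rate is attained by the homogeneous $s$-harmonic functions of circular cones [2, 26]. The proof applies the differential inequality method of Carleman [7], Huber [21] and Friedland–Hayman [17] to the Caffarelli–Silvestre extension. Eigenvalues of the type (1.5), and their symmetrization, appear in the fractional monotonicity formulas of [26, 27].

We turn to (1.2). Call $\Omega$ an *$(L,r_0)$-Lipschitz set* if, for each $z\in\partial\Omega$, it agrees in $B_{r_0}(z)$ with a rotated epigraph of an $L$-Lipschitz function on $\mathbb R^{n-1}$. We assume that $f$ is Borel and that

$$|f(x,t)-K(x)t^p|\le h(t)\qquad(x\in\Omega,\ t\ge0), \tag{1.6}$$

where $K$ is uniformly continuous, $0<K_0\le K\le K_1$, and $h$ is nondecreasing with $h(t)=o(t^p)$ as $t\to\infty$.

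**Theorem 1.3.** *Let $1<p<\frac{n+2s}{n-2s}$, let $\Omega$ be an $(L,r_0)$-Lipschitz set, and assume (1.6). Then every nonnegative solution of (1.2) satisfies $u\le C$. More precisely, $u(x_0)\le C$ whenever $0\le u\in\mathcal L_{2s}\cap C(B_1(x_0))$ and*

$$(-\Delta)^su=f(x,u)\ \text{ in }\Omega\cap B_1(x_0),\qquad u=0\ \text{ in }B_1(x_0)\setminus\Omega. \tag{1.7}$$

*The constant depends only on $n,s,p,L,r_0,K_0,K_1,h$ and the modulus of continuity of $K$.*

**Remark.** The global bound is proved in [20] for uniformly $C^{1,1}$ domains. Condition (1.6) says that $|f|\le C(1+t^p)$ and that $f/t^p\to K$ uniformly, which is how the growth hypotheses enter the blow-up argument there. We need neither Hölder continuity of $f$ in $x$ nor a limit of $K$ at infinity. Dai and Qin [12] obtained a priori estimates on bounded nonsmooth domains whose blow-up limits are cones. To our knowledge, Theorem 1.3 is new even for $f=t^p$ on bounded Lipschitz domains.

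The difficulty is that a Lipschitz boundary need not become flat, or even conical, under magnification. For example, (1.4) is invariant under dilation by $e^{2\pi}$. We therefore need the following result.

**Theorem 1.4.** *Let $\phi:\mathbb R^{n-1}\to\mathbb R$ be Lipschitz, let $\Omega=\{x_n>\phi(x')\}$, and let $1<p<\frac{n+2s}{n-2s}$. Then the only nonnegative solution, bounded or not, of*

$$(-\Delta)^su=u^p\ \text{ in }\Omega,\qquad u=0\ \text{ in }\Omega^c \tag{1.8}$$

*is $u\equiv0$.*

Liouville theorems were known on half-spaces [8, 16] and under star-shapedness assumptions [12]. Moving planes give monotonicity on coercive epigraphs [13] and, for the Laplacian, on epigraphs bounded from below [3]. Theorem 1.4 assumes none of these properties.

Its proof starts from the translation identity of Rellich type that Esteban and Lions [15] used for finite-energy solutions. As in the linear theory of [4], we work with finite translations, and we use them to define a boundary flux. We bound this flux from above by a local energy. We also show that the energy in a boundary layer of width $\varepsilon$ is at most $C\varepsilon$ times the flux. Together with the universal interior bound, these two inequalities force the flux to vanish. Related square estimates for Green functions of Lipschitz domains were obtained by Colombo, Fernández-Real and Ros-Oton [11] from a Pohozaev identity on auxiliary domains.

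Section 2 proves Theorems 1.1 and 1.2, and Section 3 proves Theorems 1.3 and 1.4. Two auxiliary lemmas are proved in the Appendix.

## 2. Local Boundary Hölder Regularity in Open Sets

We first recall two classical facts. The first is the Poisson formula for the ball combined with the comparison principle; see [5].

**Proposition 2.1.** *Let $u\in\mathcal L_{2s}$ be continuous near $\overline{B_\rho(a)}$, and let $(-\Delta)^su\le A$ in $B_\rho(a)$ for some $A\in\mathbb R$. Then, for $x\in B_\rho(a)$,*

$$u(x)\le(\rho^2-|x-a|^2)^s\Big(c_0\int_{|y-a|>\rho}\frac{u(y)\,dy}{(|y-a|^2-\rho^2)^s|x-y|^n}+c_1A\Big). \tag{2.1}$$

*Here $c_0,c_1>0$ depend only on $n,s$, and equality holds if $(-\Delta)^su=A$.*

Set

$$T_r(u;x)=r^{2s}\int_{\mathbb R^n}\frac{|u(y)|\,dy}{(r+|y-x|)^{n+2s}}.$$

Let $u\ge0$ be continuous in $B_r(x)$ and let $A\ge0$. Take $a=x$ in (2.1). Averaging over $\rho\in(r/2,r)$ for $u$, and over $\rho\in(0,r)$ for $-u$, gives

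$$(-\Delta)^su\le A\text{ in }B_r(x)\quad\Longrightarrow\quad u(x)\le C\big(T_r(u;x)+Ar^{2s}\big), \tag{2.2}$$

$$(-\Delta)^su\ge-A\text{ in }B_r(x)\quad\Longrightarrow\quad T_r(u;x)\le C\big(u(x)+Ar^{2s}\big). \tag{2.3}$$

The second implication is a form of the weak Harnack inequality of [25]. Following [20], we use it to remove global norms.

**Proposition 2.2** ([24, Section 2]). *Let $(-\Delta)^su=g$ in $B_1$. For $0<\beta<2s$,*

$$\|u\|_{C^\beta(B_{1/2})}\le C\big(\|u\|_{\mathcal L_{2s}}+\|u\|_{L^\infty(B_1)}+\|g\|_{L^\infty(B_1)}\big).$$

*If $\beta>0$ and neither $\beta$ nor $\beta+2s$ is an integer, then*

$$\|u\|_{C^{\beta+2s}(B_{1/2})}\le C\big(\|u\|_{\mathcal L_{2s}}+\|u\|_{C^\beta(B_1)}+\|g\|_{C^\beta(B_1)}\big).$$

These estimates pass to distributional solutions by mollification. The next two lemmas are proved in the Appendix. The first is a version of Kato's inequality.

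**Lemma 2.3.** *Let $O$ be open, $u\in\mathcal L_{2s}\cap C(O)$ and $g\in L^\infty_{loc}(O)$. If $(-\Delta)^su\le g$ in $O\cap\{u>0\}$, then for every $\varepsilon\ge0$,*

$$(-\Delta)^s(u-\varepsilon)_+\le g\,\mathbf 1_{\{u>\varepsilon\}}\quad\text{in }O.$$

**Lemma 2.4.** *The function $\gamma$ is bounded and nonincreasing on $[0,1]$, is positive on $[0,1)$, and satisfies*

$$\gamma(\theta)\ge s-C(n,s)\big(\theta-\tfrac12\big)_+ .$$

### 2.1. Proof of Theorem 1.2

Normalize $\|u\|_{\mathcal L_{2s}}+\|g\|_{L^\infty}=1$, and put $N=n-2s>0$.

**Step 1: reduction to a smooth subsolution.** Lemma 2.3 gives $(-\Delta)^su_\pm\le1$ in $B_4$. Hence $|u|\le C$ in $B_3$, by (2.2). This settles the case $r>1/2$, since $\gamma$ is bounded.

For $\varepsilon>0$, the function $u^\varepsilon=(u-\varepsilon)_+\mathbf 1_{B_3}$ has compact support in $\Omega$. By Lemma 2.3 and the bound on $\|u\|_{\mathcal L_{2s}}$, it satisfies $(-\Delta)^su^\varepsilon\le C$ in $B_{5/2}$.

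Fix a nonzero function $0\le\chi\in C_c^\infty(B_5\setminus\overline{B_4})$. Then $(-\Delta)^s\chi\le-c$ in $B_2$. Add a large fixed multiple of $\chi$ to a sufficiently fine mollification of $u^\varepsilon$. The resulting function $v\in C_c^\infty(\mathbb R^n)$ satisfies

$$0\le v\le C,\qquad(-\Delta)^sv\le0\ \text{ in }B_2,\qquad v=0\ \text{ in }B_2\setminus\Omega,$$

with $C=C(n,s)$. It suffices to prove the estimate for $v$. We can then remove the mollification, let $\varepsilon\to0$, and repeat the argument for $-u$. From now on we translate $z$ to the origin and use the last two properties only in the unit ball.

**Step 2: a differential inequality.** Let

$$U(x,y)=c\int_{\mathbb R^n}\frac{y^{2s}v(\xi)\,d\xi}{(|x-\xi|^2+y^2)^{(n+2s)/2}}\qquad(y>0) \tag{2.4}$$

be the extension of [6]. It solves $\operatorname{div}(y^{1-2s}\nabla U)=0$. The functions $U$, $\nabla_xU$ and $y^{1-2s}U_y$ are continuous up to $y=0$, where $U=v$ and $-y^{1-2s}U_y=c_s(-\Delta)^sv$ with $c_s>0$.

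For $t\le0$ and $X\in S_+$, put

$$W(t,X)=U(e^tX),\qquad H(t)=\int_{S_+}W^2d\sigma,\qquad P(t)=\int_{S_+}WW_t\,d\sigma=\tfrac12H'(t).$$

The divergence theorem gives

$$e^{Nt}P(t)=\int_{\{|(x,y)|<e^t,\ y>0\}}y^{1-2s}|\nabla U|^2\,dx\,dy-c_s\int_{B_{e^t}}v\,(-\Delta)^sv\,dx.$$

Since $v(-\Delta)^sv\le0$ in $B_1$, we have $P\ge0$, and differentiation yields

$$P'+NP\ge\int_{S_+}\big(W_t^2+|\nabla_SW|^2\big)d\sigma.$$

The function $W(t,\cdot)$ is admissible in (1.5) with $\theta=\theta_z(e^t)$. Write $\gamma=\gamma(\theta_z(e^t))$ and $E=2P+NH$. Using $W_t^2+\gamma^2W^2\ge2\gamma WW_t$, we obtain

$$E'=2(P'+NP)\ge2\int_{S_+}\big(W_t^2+\gamma(\gamma+N)W^2\big)d\sigma\ge2\gamma E. \tag{2.5}$$

**Step 3: integration.** We have $e^{Nt}E=(e^{Nt}H)'$ and $H(0)\le C$. As $E$ is nondecreasing, integration over $(-\log2,0)$ gives $E(-\log2)\le C$. Since $E\ge NH$, inequality (2.5) and the boundedness of $\gamma$ imply

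$$H(\log r)\le C\exp\Big(-2\int_r^1\gamma(\theta_z(\rho))\frac{d\rho}\rho\Big)\qquad(0<r\le\tfrac12).$$

By (2.4), $U\ge c\,T_r(v;0)$ on the part of the sphere $|(x,y)|=r$ where $y\ge r/2$. For $x\in B_r$, (2.2) therefore gives

$$v(x)\le CT_r(v;x)\le CT_r(v;0)\le CH(\log r)^{1/2}.$$

This proves the theorem. ∎

### 2.2. Proof of Theorem 1.1

**Lemma 2.5.** *Let $0<\beta\le s$, and suppose that*

$$\int_r^1\big(\beta-\gamma(\theta_z(\rho))\big)\frac{d\rho}\rho\le M'\qquad\text{for all }z\in\partial\Omega\cap B_1,\ 0<r<1.$$

*Then solutions of (1.1) satisfy*

$$\|u\|_{C^\beta(B_{1/2})}\le C(n,s,\beta,M')\big(\|u\|_{\mathcal L_{2s}}+\|g\|_{L^\infty}\big).$$

*Proof.* Normalize as before, so that $|u|\le C$ in $B_3$. Let $d(x)=\min\{\operatorname{dist}(x,\Omega^c),1/2\}$. For $x\in\Omega\cap B_{1/2}$ and $d=d(x)$, we claim that

$$\sup_{B_d(x)}|u|+T_d(u;x)\le Cd^\beta. \tag{2.6}$$

This is clear if $d=1/2$. Otherwise choose $z\in\partial\Omega\cap B_1$ with $|x-z|=d$. Theorem 1.2 gives $|u(y)|\le C|y-z|^\beta$ in $B_1(z)$, which bounds the first term. Since $\beta<2s$, it also gives

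$$T_d(u;x)\le Cd^{2s}\Big(1+\int_{B_1}\frac{|y|^\beta\,dy}{(d+|y|)^{n+2s}}\Big)\le Cd^\beta.$$

By (2.6) and the rescaled Proposition 2.2, $[u]_{C^\beta(B_{d(x)/2}(x))}\le C$. If $x,y\in B_{1/2}$ and $|x-y|\ge d(x)/2$, then $d(y)\le3|x-y|$, and so

$$|u(x)-u(y)|\le C\big(d(x)^\beta+d(y)^\beta\big)\le C|x-y|^\beta.\qquad∎$$

Under (1.3), Lemma 2.4 allows us to take $\beta=s$ and $M'=CM$. This gives the assertion of Theorem 1.1 for solutions of arbitrary sign. If $u\ge0$, then (2.3) in $B_\kappa(x_0)$ gives $\|u\|_{\mathcal L_{2s}}\le C(u(x_0)+\|g\|_{L^\infty})$, which completes the proof. ∎

**Remark 2.6.** On an $L$-Lipschitz epigraph, the exterior cones give $\theta_z(\rho)\le\theta_*(n,L)<1$ for all $z\in\partial\Omega$. Thus Lemma 2.5 applies with $M'=0$ and with the exponent $\alpha=\min\{s,\gamma(\theta_*)\}>0$.

### 2.3. The scope of condition (1.3)

Consider first the domain (1.4). The function $\phi(x')=x_1\sin\log|x'|$ is odd and Lipschitz, and $|D^2\phi(x')|\le C/|x'|$. Oddness gives $\theta_0\le1/2$.

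Let $z\in\partial\Omega\setminus\{0\}$. The bound on $D^2\phi$ gives $\theta_z(\rho)\le\frac12+C\rho/|z|$ for $\rho\le|z|$. The symmetric difference of $\Omega-z$ and $\Omega$ meets each vertical line in a set of length at most $C|z|$. Hence

$$\int_{|z|}^\infty|\theta_z(\rho)-\theta_0(\rho)|\frac{d\rho}\rho\le C\int_{\mathbb R^{n-1}}\frac{|z|\,dy'}{(|z|+|y'|)^n}\le C,$$

and (1.3) holds.

However, the directions $\pm e_1-e_n$, and all directions near $e_n$, occur among points of $\overline\Omega$ arbitrarily close to $0$. No closed half-space with $0$ on its boundary contains all of them. So there is no exterior $C^1$ surface at $0$.

We now prove the necessity statement.

**Proposition 2.7.** *Let $\Omega=\{x_n>\phi(x')\}$, where $\phi$ is concave and $L$-Lipschitz with $\phi(0)=0$. Suppose that (1.1), with some bounded $g\ge0$, has a nonzero solution $u\ge0$ that belongs to $C^s(B_2)$. Then (1.3) holds.*

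*Proof.* Constants here may depend on $u$ and $L$. By (2.3), $u>0$ in $\Omega\cap B_4$. So $u\ge c$ on a small ball around $\frac72e_n$ that is disjoint from $B_3$.

Let $y\in\Omega\cap B_2$ with $d=\operatorname{dist}(y,\Omega^c)\le1/2$. Since $\Omega^c$ is convex, there is a ball $B_{1/2}(a)\subset\Omega\cap B_3$ with $|y-a|=\frac12-d$. Applying (2.1) to $-u$ in this ball gives

$$u(y)\ge cd^s\ge c\,(y_n-\phi(y'))^s. \tag{2.7}$$

Fix $z\in\partial\Omega\cap B_1$ and an affine function $\ell\ge\phi$ with $\ell(z')=\phi(z')$. Let $\nu$ be the inner unit normal of the half-space $\Pi=\{x_n>\ell(x')\}\subset\Omega$, and put $a=z+\nu$. Apply (2.1) to $-u$ in $B_1(a)$ at the point $z+t\nu$, divide by $t^s$, and let $t\to0$. Since $u(z+t\nu)\le Ct^s$, Fatou's lemma yields

$$\int_{|y-a|>1}\frac{u(y)\,dy}{(|y-a|^2-1)^s|y-z|^n}\le C.$$

Write $\varrho=|y'-z'|$ and $b=\ell(y')-\phi(y')$, and let $r_1=1/(4+4L)$. If $\varrho<r_1$ and $\phi(y')<y_n<\ell(y')$, then $|y-z|\le(1+L)\varrho$ and $0<|y-a|^2-1\le C(\varrho^2+b)$. Inserting (2.7) and integrating in $y_n$, we find

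$$\int_{\varrho<r_1}\frac{b^{1+s}}{(\varrho^2+b)^s}\,\frac{dy'}{\varrho^n}\le C.$$

Now $b\le\varrho^2+2b^{1+s}(\varrho^2+b)^{-s}$, and $\varrho^{2-n}$ is locally integrable in $\mathbb R^{n-1}$. Therefore

$$\int_0^{r_1}\Big(\theta_z(\rho)-\frac12\Big)_+\frac{d\rho}\rho=c\int_{(\Omega\setminus\Pi)\cap B_{r_1}(z)}\frac{dy}{|y-z|^n}\le c\int_{\varrho<r_1}\frac{b\,dy'}{\varrho^n}\le C,$$

uniformly in $z$. ∎

## 3. A Priori Estimates on Lipschitz Domains

Throughout this section $1<p<\frac{n+2s}{n-2s}$ and $m=\frac{2s}{p-1}$. We first reduce Theorem 1.3 to the bounded case of Theorem 1.4, and then prove that case.

### 3.1. Blow-up and rescaling

The choice of points below is the doubling argument used in [20, 23]. The possible appearance of a constant in the limit equation was observed by Du, Jin, Xiong and Yang [14].

**Lemma 3.1.** *Let $u_k\ge0$ solve (1.7) with $x_0=0$, for data $(\Omega_k,f_k,K^{(k)})$ that satisfy the hypotheses of Theorem 1.3 uniformly in $k$. Suppose that $u_k(0)\to\infty$. Then (1.8) has a bounded solution $v\ge0$ with $v(0)=1$ on a set $G$ that is either $\mathbb R^n$ or an $L$-Lipschitz epigraph. If $\Omega_k=\mathbb R^n$ for all $k$, then $G=\mathbb R^n$.*

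*Proof.* Let $a_k$ maximize $(\frac12-|x|)^mu_k(x)$ on $\overline{B_{1/2}}$, and set

$$M_k=u_k(a_k),\qquad\rho_k=\tfrac12\big(\tfrac12-|a_k|\big),\qquad\lambda_k=\big(K^{(k)}(a_k)M_k^{p-1}\big)^{-1/(2s)}.$$

By maximality, $(4\rho_k)^mM_k\ge u_k(0)$, and $u_k\le2^mM_k$ in $B_{\rho_k}(a_k)$. Hence $M_k\to\infty$, $\lambda_k\to0$, and $R_k:=\min\{\rho_k,r_0/2\}/\lambda_k\to\infty$. Define

$$v_k(x)=u_k(a_k+\lambda_kx)/M_k.$$

Either $B_{r_0/2}(a_k)\subset\Omega_k$, or this ball lies in $B_{r_0}(z)$ for some $z\in\partial\Omega_k$. After a rotation, the rescaled domain therefore agrees in $B_{R_k}$ with a set $G_k\ni0$ that is $\mathbb R^n$ or an $L$-Lipschitz epigraph $\{x_n>\phi_k(x')\}$. We have $v_k(0)=1$ and $v_k\le2^m$ in $B_{R_k}$. By (1.6),

$$(-\Delta)^sv_k=v_k^p+o(1)\quad\text{in }G_k\cap B_{R_k},$$

where the error tends to zero uniformly on bounded sets.

Each $G_k$ contains the cone $\Gamma=\{x_n>L|x'|\}$. Applying (2.3) at $e_n$ gives $\|v_k\|_{\mathcal L_{2s}}\le C$. By Lemma 2.5 and Remark 2.6, applied to translates, the $v_k$ are bounded in $C^\alpha$ on each compact set for large $k$.

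Pass to a subsequence along which $v_k\to v$ locally uniformly. We may also assume that either $G_k=\mathbb R^n$ for all $k$, or $\phi_k$ converges locally uniformly to $-\infty$ or to an $L$-Lipschitz function. This defines $G\supset\Gamma$. The limit satisfies $0\le v\le2^m$, $v(0)=1$, and $v=0$ outside $G$.

Along a further subsequence, the measures $v_k(1+|y|^{n+2s})^{-1}dy$ converge weakly on $\mathbb R^n\cup\{\infty\}$. Their limit is $v(1+|y|^{n+2s})^{-1}dy$ plus a mass $b\ge0$ at infinity. For $\psi\in C_c^\infty(G)$, the function $(1+|y|^{n+2s})(-\Delta)^s\psi(y)$ is continuous and tends to $-C_{n,s}\int\psi$ at infinity. It follows that

$$(-\Delta)^sv=v^p+C_{n,s}b\quad\text{in }G.$$

By (2.1), $v\ge c\,b\rho^{2s}$ at the center of every ball of radius $\rho$ contained in $\Gamma$. Since $v$ is bounded and $\rho$ is arbitrary, $b=0$. ∎

Chen, Li and Li [9] proved that, for our range of $p$, every nonnegative solution of $(-\Delta)^sv=v^p$ in $\mathbb R^n$ of class $\mathcal L_{2s}\cap C^{1,1}_{loc}$ vanishes. If $G=\mathbb R^n$ in Lemma 3.1, then $v$ is positive by (2.3), hence smooth by Proposition 2.2. So this case cannot occur.

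Taking $\Omega_k=\mathbb R^n$ and $f_k=t^p$, and rescaling, we recover the universal interior bound:

$$u\ge0,\quad(-\Delta)^su=u^p\ \text{ in }B_r(x)\quad\Longrightarrow\quad u(x)\le C(n,s,p)\,r^{-m}. \tag{3.1}$$

### 3.2. Bounded solutions on Lipschitz epigraphs

**Proposition 3.2.** *Every bounded nonnegative solution of (1.8) on a Lipschitz epigraph vanishes.*

Let $u$ be such a solution, where $\phi$ is $L$-Lipschitz and $\phi(0)=0$. In this subsection $c$ and $C$ depend only on $n,s,p,L$, while $C_u$ may also depend on $\|u\|_{L^\infty}$.

The height $\delta(x)=x_n-\phi(x')$ is comparable to $\operatorname{dist}(x,\partial\Omega)$ in $\Omega$. Hence (3.1) and (2.3) give

$$u\le C\delta^{-m}\ \text{ in }\Omega,\qquad\|u\|_{\mathcal L_{2s}}\le Cu(e_n)\le C. \tag{3.2}$$

We also need the qualitative fact that

$$\partial_nu\in L^1_{loc}(\mathbb R^n). \tag{3.3}$$

To see this, note that $u\in C^\alpha(\mathbb R^n)$ by Remark 2.6. Let $x\in\Omega$ with $d=\operatorname{dist}(x,\partial\Omega)\le1$. The function $\tilde u(y)=d^{-\alpha}u(x+dy)$ satisfies

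$$0\le\tilde u\le C_u(1+|y|)^\alpha,\qquad(-\Delta)^s\tilde u=d^{2s+\alpha(p-1)}\tilde u^p\ \text{ in }B_1.$$

Finitely many applications of Proposition 2.2 bound $|\nabla\tilde u(0)|$. Thus $|\nabla u|\le C_u\delta^{\alpha-1}$ near $\partial\Omega$. Since $u$ is continuous, it is locally absolutely continuous on vertical lines, and (3.3) follows.

By Lemma 2.3,

$$\mu:=u^p-(-\Delta)^su$$

is a nonnegative Radon measure on $\mathbb R^n$, supported in $\Omega^c$. For an open cube $Q\subset\mathbb R^{n-1}$, define the *flux*

$$\mathcal F(Q)=\liminf_{t\downarrow0}\frac1t\int_{Q\times\mathbb R}u(x+te_n)\,d\mu(x).$$

Only the layer $\{-t<\delta\le0\}$ contributes to this integral. If $Q^1,\dots,Q^j$ are disjoint subcubes of $Q$, then $\sum_i\mathcal F(Q^i)\le\mathcal F(Q)$.

For $z\in\partial\Omega$ and $r>0$, the function $r^mu(z+r\,\cdot)$ is again a bounded solution on an $L$-Lipschitz epigraph with $0$ on its boundary. By a change of variables, its flux over $Q$ equals

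$$r^q\,\mathcal F(z'+rQ),\qquad q:=2m+2s+1-n. \tag{3.4}$$

Subcriticality means $2m>n-2s$, so $q>1$.

Both bounds for $\mathcal F$ use the following identity. If $v\in C_c(\mathbb R^n)$ and $(-\Delta)^sv$ is a locally finite signed measure $\pi$, then

$$\int v(x+te_n)\,d\pi(x)=\int v(x-te_n)\,d\pi(x). \tag{3.5}$$

For smooth $v$ this holds because $(-\Delta)^s$ is symmetric and commutes with translations. In general, apply the smooth case to $v*j$, where $j$ is an even mollifier. This gives (3.5) with $v*j*j$ in the integrands, and $v*j*j\to v$ uniformly.

Write $Q_R=(-R,R)^{n-1}$ and $A_0=2\sqrt n(1+L)$.

**Lemma 3.3** (Upper bound for the flux). *We have*

$$\mathcal F(Q_{1/A_0})\le CI,\qquad I:=\int_{B_5}(u^2+u^{p+1})\,dx+\|u\|_{\mathcal L_{2s}}^2 .$$

*Proof.* Fix cutoffs $\eta\in C_c^\infty(B_2)$ and $\zeta\in C_c^\infty(B_4)$ with values in $[0,1]$, such that $\eta=1$ on $B_{3/2}$ and $\zeta=1$ on $B_3$.

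**Step 1: an energy bound.** The mollifications $u_\tau$ satisfy $(-\Delta)^su_\tau\le(u^p)_\tau$ in $\mathbb R^n$. Multiplying by $\zeta^2u_\tau$ and integrating gives

$$\|(-\Delta)^{s/2}(\zeta u_\tau)\|_{L^2}^2\le\int\zeta^2u_\tau(u^p)_\tau+\frac{C_{n,s}}2\iint u_\tau(x)u_\tau(y)\frac{(\zeta(x)-\zeta(y))^2}{|x-y|^{n+2s}}\,dx\,dy.$$

The part of the double integral over $B_5\times B_5$ is at most $C\int_{B_5}u_\tau^2$. The remaining part is at most $C\|u_\tau\|^2_{\mathcal L_{2s}}$. Letting $\tau\to0$, we obtain

$$\|\zeta u\|_{H^s(\mathbb R^n)}^2\le CI. \tag{3.6}$$

The same bound then holds for $v:=\eta u=\eta\zeta u$.

**Step 2: localizing the equation.** In distributions on $\mathbb R^n$,

$$(-\Delta)^sv=\eta u^p-\eta\mu+\mathcal R,\qquad\mathcal R=[(-\Delta)^s,\eta](\zeta u)-\eta\,(-\Delta)^s\big((1-\zeta)u\big).$$

We claim that

$$\|\mathcal R\|^2_{H^{1-s}(\mathbb R^n)}\le CI. \tag{3.7}$$

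The second term of $\mathcal R$ is supported in $B_2$, and its $C^1$ norm is at most $C\|u\|_{\mathcal L_{2s}}$. The Fourier transform of the first term is a constant times

$$\int\hat\eta(\xi-\xi')\big(|\xi|^{2s}-|\xi'|^{2s}\big)\widehat{\zeta u}(\xi')\,d\xi'.$$

With $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, we have

$$\langle\xi\rangle^{1-s}\big||\xi|^{2s}-|\xi'|^{2s}\big|\le C\langle\xi-\xi'\rangle^2\langle\xi'\rangle^s .$$

When $|\xi'|\ge1$ and $|\xi-\xi'|\le|\xi'|/2$, this follows from the mean value theorem. Otherwise it follows from $\langle\xi\rangle+\langle\xi'\rangle\le C\langle\xi-\xi'\rangle$. Young's convolution inequality and (3.6) now give (3.7).

**Step 3: the translation identity.** Put $\psi_t=t^{-1}\big(v(\cdot+te_n)-v(\cdot-te_n)\big)$. The function $v(\cdot-te_n)$ vanishes on $\Omega^c$, which carries $\mu$. Hence (3.5) reads

$$\frac1t\int v(x+te_n)\,\eta(x)\,d\mu(x)=\int\eta u^p\psi_t\,dx+\int\mathcal R\psi_t\,dx. \tag{3.8}$$

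For $t<1/2$, the layer $\{x'\in Q_{1/A_0},\ -t<\delta\le0\}$ lies in $B_1$. The lower limit of the left side of (3.8) is therefore at least $\mathcal F(Q_{1/A_0})$.

Since $|\hat\psi_t(\xi)|\le2|\xi||\hat v(\xi)|$, the last integral is at most $C\|\mathcal R\|_{H^{1-s}}\|v\|_{H^s}\le CI$. By (3.3), $\psi_t\to2\partial_nv$ in $L^1$. Consequently,

$$\int\eta u^p\psi_t\longrightarrow2\int\eta u^p\partial_n(\eta u)=\frac{2(p-1)}{p+1}\int u^{p+1}\eta\,\partial_n\eta\le CI.\qquad∎$$

**Lemma 3.4** (Lower bound for the flux). *For every open cube $Q\subset\mathbb R^{n-1}$ of side $r$, with edges parallel to the axes,*

$$\int_{\{x'\in Q,\ r<\delta\le2r\}}u^2\delta^{-2s}\,dx\le Cr\,\mathcal F(Q).$$

*Proof.* By (3.4), the inequality is invariant under rescaling, so we may take $Q=Q_{1/2}$ and $r=1$. Put $T=\|u\|_{\mathcal L_{2s}}$ and assume $T>0$. We show that $\mathcal F(Q)\ge cT^2$, and that $u\le CT$ on the region of integration.

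**Step 1: the flux of a torsion function.** Let $h_0=1+L\sqrt n$, and set

$$Z=Q\times(-\infty,h_0),\qquad D=Z\cap\Omega.$$

Let $w$ be the bounded solution of $(-\Delta)^sw=1$ in $D$ with $w=0$ in $D^c$. It is positive in $D$. It is continuous on $\mathbb R^n$, because $D$ satisfies a uniform exterior cone condition (see Remark 4.1).

By Lemma 2.3, $\mu_w:=\mathbf 1_D-(-\Delta)^sw$ is a nonnegative Radon measure supported in $D^c$. Write $w^{\pm}=w(\cdot\pm te_n)$. The two translates have the same integral over $\mathbb R^n$, so (3.5) gives

$$\int w^+d\mu_w+\int_{D^c}w^+dx=\int w^-d\mu_w+\int_{D^c}w^-dx. \tag{3.9}$$

Since the sides of $D$ are vertical, this identity relates its rough bottom to its flat top. On $D^c$, the function $w^+$ vanishes outside a layer of measure $t$ below the bottom, and it tends to zero uniformly there. Hence $\int_{D^c}w^+dx=o(t)$.

For $|x'|\le1/4$, the ball of radius $1/4$ centered at $(x',h_0-\frac14)$ lies in $D$. Applying (2.1) to $-w$ gives

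$$w(x',h_0-\tau)\ge c\tau^s\qquad(|x'|\le\tfrac14,\ 0<\tau\le\tfrac14).$$

Now let $t<1/8$, $|x'|<1/8$ and $h_0<x_n<h_0+t/2$. Then $w^-(x)\ge ct^s$. The measure $\mu_w$ has a density at $x$, namely

$$C_{n,s}\int\frac{w(y)\,dy}{|x-y|^{n+2s}}\ge ct^{-n-2s}\int_{B_{t/2}((x',h_0-t))}w\,dy\ge ct^{-s}.$$

These points $x$ fill a set of measure $ct$, so $\int w^-d\mu_w\ge ct$. By (3.9),

$$\liminf_{t\downarrow0}\frac1t\int w^+d\mu_w\ge c. \tag{3.10}$$

**Step 2: comparison.** Let $x_*=(h_0+3+3L)e_n$. Then $B_2(x_*)\subset\Omega\setminus\overline D$, and (2.3) gives $u\ge c_2T$ in $B_1(x_*)$. Fix a bump function $\chi\in C_c^\infty(B_1(x_*))$ with $0\le\chi\le1$ and $\chi(x_*)=1$. Then $(-\Delta)^s\chi\le-c$ in $D$.

For a small constant $c_3>0$, the function $u-c_2T\chi-2c_3Tw$ is $s$-superharmonic in $D$ and nonnegative outside $D$. The maximum principle gives $u\ge2c_3Tw$ in $\mathbb R^n$.

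Thus $\tilde u=u-c_3Tw$ is nonnegative, and $Z\cap\{\tilde u>0\}=D$. In $Z$ we have

$$(-\Delta)^s\tilde u=(u^p-c_3T)\mathbf 1_D-\mu+c_3T\mu_w.$$

On the other hand, Lemma 2.3 gives $(-\Delta)^s\tilde u\le(u^p-c_3T)\mathbf 1_D$ in $Z$. Hence $\mu\ge c_3T\mu_w$ in $Z$. Since $w^+$ vanishes outside $Z$,

$$\int_{Q\times\mathbb R}u(x+te_n)\,d\mu\ge c_3^2T^2\int w^+d\mu_w .$$

Together with (3.10), this proves $\mathcal F(Q)\ge cT^2$.

**Step 3: the interior bound.** Let $x'\in Q$ and $1<\delta(x)\le2$, and put $\kappa=1/(2+2L)$. In $B_\kappa(x)$ we have $\delta\ge1/2$, so $(-\Delta)^su\le Cu$ there by (3.2).

Let $y$ maximize $(\kappa-|y-x|)^nu(y)$ on $\overline{B_\kappa(x)}$. We may assume that the maximum is positive. Put $\rho=\vartheta(\kappa-|y-x|)$, where $0<\vartheta\le1/2$. Then $u\le2^nu(y)$ in $B_\rho(y)$, and (2.2) gives

$$u(y)\le C\rho^{-n}T+C\rho^{2s}u(y).$$

Fix $\vartheta$ small enough to absorb the last term. We obtain

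$$\kappa^nu(x)\le(\kappa-|y-x|)^nu(y)\le CT.\qquad∎$$

*Proof of Proposition 3.2.* By (3.2), $u^2+u^{p+1}\le Cu^2\delta^{-2s}$ in $\Omega\cap B_5$. Lemma 3.3 and (3.2) therefore give

$$\mathcal F(Q_{1/A_0})\le C\int_{\Omega\cap B_5}u^2\delta^{-2s}\,dx+C.$$

Let $\varepsilon\le1$ be a power of $2$. For each $r\in\{\varepsilon,\varepsilon/2,\varepsilon/4,\dots\}$, divide $Q_8$ into cubes of side $r$ and apply Lemma 3.4. Summing first over the cubes and then over $r$, we get

$$\int_{\{x'\in Q_8,\ 0<\delta\le2\varepsilon\}}u^2\delta^{-2s}\,dx\le C\varepsilon\,\mathcal F(Q_8).$$

Where $\delta>2\varepsilon$, the integrand is at most $C\varepsilon^{-2m-2s}$, by (3.2). Hence

$$\mathcal F(Q_{1/A_0})\le C\varepsilon\,\mathcal F(Q_8)+C\varepsilon^{-2m-2s}.$$

Put $A=8A_0$ and fix $\varepsilon$ so that $C\varepsilon\le A^{-n}$. The constants do not depend on the solution, so the last inequality also applies to $r^mu(r\,\cdot)$ with $r=A_0R$. By (3.4), it becomes

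$$\mathcal F(Q_R)\le A^{-n}\mathcal F(Q_{AR})+CR^{-q}\qquad\text{for all }R>0. \tag{3.11}$$

Next apply Lemma 3.3 itself to $r^mu(r\,\cdot)$, using only that $u$ is bounded. For $R\ge1$ this gives

$$\mathcal F(Q_R)\le C_uR^{m(p+1)-q}=C_uR^{n-1}.$$

In particular, $A^{-nk}\mathcal F(Q_{A^kR})\to0$ as $k\to\infty$. Iterating (3.11), we conclude that $\mathcal F(Q_R)\le CR^{-q}$ for all $R$.

But $\mathcal F(Q_R)$ is nondecreasing in $R$, and $q>0$. So the flux over every cube is zero, and Lemma 3.4 gives $u\equiv0$. ∎

### 3.3. Proof of Theorems 1.3 and 1.4

If Theorem 1.3 failed, then after translations there would be a sequence as in Lemma 3.1. Its limit would be a nonzero bounded solution of (1.8) on $\mathbb R^n$ or on a Lipschitz epigraph. The first case is excluded by [9], and the second by Proposition 3.2. This proves Theorem 1.3.

Now let $u\ge0$ be any solution of (1.8) on an $L$-Lipschitz epigraph. For each $r>0$, the function $r^mu(r\,\cdot)$ solves (1.8) on another such epigraph, which is an $(L,1)$-Lipschitz set. Theorem 1.3 gives $r^m\sup u\le C(n,s,p,L)$. Letting $r\to\infty$ proves Theorem 1.4. ∎

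## 4. Appendix

*Proof of Lemma 2.3.* Let $\Phi$ be smooth and convex, with $0\le\Phi'\le1$, and with $\Phi=0$ on $(-\infty,\varepsilon']$ for some $\varepsilon'>\varepsilon$. Let $u_\tau$ and $g_\tau$ denote mollifications at scale $\tau$.

Fix a compact subset of $O$. For small $\tau$, uniform continuity shows that every point $x$ of this set with $u_\tau(x)>\varepsilon'$ satisfies $\overline{B_\tau(x)}\subset O\cap\{u>0\}$. On the compact set, convexity therefore gives

$$(-\Delta)^s\Phi(u_\tau)\le\Phi'(u_\tau)(-\Delta)^su_\tau\le\Phi'(u_\tau)g_\tau .$$

Since $u_\tau\to u$ in $\mathcal L_{2s}$ and locally uniformly in $O$, we obtain $(-\Delta)^s\Phi(u)\le\Phi'(u)g$ in $O$. Finally, let $\Phi'$ increase to $\mathbf 1_{(\varepsilon,\infty)}$ and use dominated convergence. ∎

*Proof of Lemma 2.4.* Monotonicity is clear from (1.5). The test function $V=y$ shows that $\Lambda(0)<\infty$, so $\gamma$ is bounded.

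Let $\frac12\le\theta<1$. Choose $\tau\in[0,1)$ so that the cap $\{x_n>-\tau\}$ fills the proportion $\theta$ of $\mathbb S^{n-1}$. Then $\tau\le C(\theta-\frac12)$. We shall prove that

$$\Lambda(\theta)\ge\Big(\frac{1-\tau}{1+\tau}\Big)^ns(n-s). \tag{4.1}$$

This gives $\gamma(\theta)>0$, and also

$$(s-\gamma(\theta))(\gamma(\theta)+n-s)=s(n-s)-\Lambda(\theta)\le2n\tau\,s(n-s).$$

The asserted lower bound follows for $\frac12\le\theta<1$. It extends to $\theta<\frac12$ by monotonicity, and it is trivial for $\theta=1$ once $C\ge2s$.

**Step 1: symmetrization.** Write the points of $S_+$ as $(\xi\cos\varphi,\sin\varphi)$ with $\xi\in\mathbb S^{n-1}$. Then

$$|\nabla_SV|^2=V_\varphi^2+\cos^{-2}\!\varphi\,|\nabla_\xi V|^2,$$

and the density of $d\sigma$ with respect to $d\xi\,d\varphi$ depends only on $\varphi$.

For each $\varphi$, replace $V(\cdot,\varphi)$ by its symmetric decreasing rearrangement about $e_n$. Rearrangement on $\mathbb S^{n-1}$ preserves distribution functions, is a contraction in $L^2$ and in $L^\infty$, and increases neither the modulus of continuity nor the Dirichlet integral [1, Chapter 7]. The $L^2$ contraction, applied to difference quotients in $\varphi$, controls the term $V_\varphi^2$.

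Thus the new function is admissible, and its quotient in (1.5) is no larger. We may assume that $V=0$ on $\{y=0,\ x_n\le-\tau\}$.

**Step 2: reduction to half of the equator.** Consider the Möbius map of $S_+$ given by

$$\Theta(x',x_n,y)=\Big(Jx',\ \frac{x_n-\tau}{1-\tau x_n},\ Jy\Big),\qquad J=\frac{\sqrt{1-\tau^2}}{1-\tau x_n}.$$

Its conformal factor is $J$, and $J_0^{-1}\le J\le J_0$ with $J_0^2=\frac{1+\tau}{1-\tau}$. The function $\tilde V=V\circ\Theta$ vanishes on $\Sigma=\{y=0,\ x_n\le0\}$, and

$$\int|\nabla_SV|^2d\sigma=\int J^{n-1-2s}|\nabla_S\tilde V|^2d\sigma,\qquad\int V^2d\sigma=\int J^{n+1-2s}\tilde V^2d\sigma .$$

Since $|n-1-2s|+n+1-2s\le2n$, inequality (4.1) follows once we show that the quotient of $\tilde V$ is at least $s(n-s)$.

**Step 3: the half-space solution.** Let $\Psi=\big(x_n+\sqrt{x_n^2+y^2}\big)^s$. This function is homogeneous of degree $s$ and solves $\operatorname{div}(y^{1-2s}\nabla\Psi)=0$ for $y>0$. Hence

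$$-\operatorname{div}_S(y^{1-2s}\nabla_S\Psi)=s(n-s)\,y^{1-2s}\Psi\quad\text{on }S_+.$$

Away from $\Sigma$, the function $\Psi$ is smooth, positive and even in $y$. The function $V_\varepsilon=(\tilde V-\varepsilon)_+$ vanishes near $\Sigma$ and satisfies

$$|\nabla_SV_\varepsilon|^2\ge\nabla_S\Psi\cdot\nabla_S(V_\varepsilon^2/\Psi).$$

Integrate by parts over $S_+\cap\{y>y_0\}$. The boundary term is $O(y_0^{2-2s})$, so letting $y_0\to0$ gives

$$\int|\nabla_S\tilde V|^2d\sigma\ge\int|\nabla_SV_\varepsilon|^2d\sigma\ge s(n-s)\int V_\varepsilon^2d\sigma.$$

Letting $\varepsilon\to0$ completes the proof. ∎

**Remark 4.1.** Suppose that $|B_r(z)\setminus\Omega|\ge cr^n$ for small $r$, locally uniformly in $z\in\partial\Omega$, as is the case for Lipschitz domains. Let $u\in\mathcal L_{2s}$ be locally bounded in $B_4$ and satisfy (1.1) with $g$ locally bounded. Then $u$ is automatically continuous in $B_4$.

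Interior continuity follows from Proposition 2.2. For $z\in\partial\Omega\cap B_4$, let $\ell=\limsup_{x\to z}|u(x)|$. Apply (2.1) to $\pm u$ with $a=x\in\Omega$ and $\rho=\frac12\operatorname{dist}(x,\partial\Omega)$. The kernel is a probability density, and it gives mass at least $c'>0$ to $B_4\setminus\Omega$, where $u=0$. The source term and the integral outside any fixed neighborhood of $z$ are $O(\rho^{2s})$. Letting $x\to z$ gives $\ell\le(1-c')\ell$, so $\ell=0$. Our results therefore include the locally bounded classical solutions considered in [20].
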